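\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Kc}{K_C}
\newcommand{\Qeo}{Q^{e-1}_e}
\newcommand{\Heo}{H^{e-1}_e}
\newcommand{\nd}{{\mathrm{nd}}}
\newcommand{\Me}{M^{[e]}}
\newcommand{\Ge}{G^{(e)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
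\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Secant loci via versal families]{Secant loci of general scrolls via versal families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a vector bundle over a curve. Hitching proved that the secant locus $\Qeo(V) \subseteq \Quot^e(E^*)$ is empty or of the expected dimension when $E$ and the linear system $V$ are general. We give a short proof, based on two facts: the elementary transformations of a versal family form a versal family, and the Petri map kills no nonzero decomposable tensor.

We also give direct proofs of his nonemptiness criterion involving the Segre invariant $s_1(E)$, and of his formula for the number of points of a finite secant locus.
\end{abstract}

\maketitle

\section{Introduction}

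This note simplifies the proofs of the principal results of Hitching \cite{Hit23} on secant loci of scrolls.

Throughout, $C$ is a smooth projective curve of genus $g$ over $\C$, and $E$ is a vector bundle over $C$ of rank $r$ and degree $d$. Given a line bundle $M$ and a subspace $V \subseteq H^0(E^* \otimes M)$ of dimension $m+1$, the \textsl{secant locus} $\Qeo(V)$ consists of the length $e$ quotients of $E^* \otimes M$ which impose dependent conditions on $V$. For $r = 1$ it is the classical variety of $e$-secant $(e-2)$-planes to a curve in $\PP^m$, treated in \cite[Chap.\ VIII]{ACGH}. For $r \ge 2$ it plays the same role for the scroll $\PP E \dashrightarrow \PP V^*$.

The result which we regard as the main theorem of \cite{Hit23} is that over any curve, for general $E$, $M$ and $V$, the locus $\Qeo(V)$ is empty or of the expected dimension \cite[Theorems 8.1 and 8.2]{Hit23}. The proof given there, which is the only one we know of, adapts the study of inflectional loci in \cite{Hit19}. Parameter spaces $S^e_M$ are built from Quot schemes of invertible subsheaves of $E$, and each point of the secant locus is related to some $S^{e'}_M$ with $e' \le e$ by a computation with local frames. The dimensions of these spaces are then found using results of Hirschowitz and Lange--Newstead together with Kleiman's transversality theorem. Incomplete systems require a further argument with Schubert cycles.

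Our approach is to let $E$ vary. As noted in \cite[Remark 2.8 and {\S} 3]{Hit23}, the secant locus of a complete system is a Brill--Noether locus for the universal subsheaf on the Quot scheme. When $E$ moves in a versal family, this subsheaf does too. The required codimension can then be read off from the Petri map. None of the constructions and results listed in the previous paragraph is needed.

The two lemmas involved are versions of known facts, and we prove both in full. Lemma \ref{codim} is the tangent space estimate for the first Brill--Noether locus. It is modelled on \cite[Chap.\ IV]{ACGH}, and in higher rank the dimension of this locus goes back to Sundaram \cite{Sun} and Laumon \cite{Lau}. Lemma \ref{hecke} is an infinitesimal form of the smoothness of the Hecke correspondence of Narasimhan and Ramanan \cite{NR}. Our contribution is the observation that these two facts suffice.

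The note is organised as follows. After fixing notation in {\S} \ref{defns}, we prove the two lemmas in {\S} \ref{BN}, and the main theorem in {\S} \ref{expdim}. As \cite{Hit23} does not itself single out one theorem, we also treat its two other principal results. These proofs are independent of that of the main theorem. In {\S} \ref{segre}, the criterion \cite[Theorem 7.4]{Hit23}, from which Hitching derives his results on very ampleness and semistability, is obtained from Serre duality and the residue theorem. In {\S} \ref{enum} we prove the enumerative formula \cite[Theorem 8.6]{Hit23}. The proof sketched there combines universality arguments from \cite{EGL} and \cite{Sta} with the computations of Oprea and Pandharipande \cite{OP}. We replace these with one birational map and a classical calculation on the symmetric product $C_e$.

\section{Definitions and first properties} \label{defns}

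We recall here the two kinds of secant loci defined in \cite[{\S} 2]{Hit23}. Projective bundles parametrise lines, and a set of negative dimension is empty. We write
\[ G \ := \ E^* \otimes M , \]
and let $V \subseteq H^0(G)$ be a subspace of dimension $m+1$.

\subsection{Secant loci on Quot schemes}

For $e \ge 1$, twisting by $M$ identifies $\Quot^e(E^*)$ with the scheme $\Quot^e(G)$ of subsheaves $G' \subset G$ of colength $e$. Such a $G'$ is locally free, so
\begin{equation} \label{unobstructed} \dim \Hom(G', G/G') \ = \ re \quad \hbox{and} \quad \Ext^1(G', G/G') \ = \ 0 . \end{equation}
We use the standard criterion \cite[{\S} 4.4]{Ser} that the relative Quot scheme of a flat family is smooth over the base wherever this $\Ext^1$ vanishes, with relative tangent space $\Hom(G', G/G')$. In particular, $\Quot^e(G)$ is smooth of dimension $re$.

Let $\Me$ be the rank $e$ bundle over $\Quot^e(G)$ with fibres $H^0(G/G')$. Then
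\[ \Qeo(V) \ := \ \{ [G' \subset G] : V \to H^0(G/G') \hbox{ is not surjective} \} \]
is the degeneracy locus of the evaluation map $\cO \otimes V \to \Me$. We write $\Qeo$ when $V = H^0(G)$. If $e \ge m+2$, then $\Qeo(V)$ is the whole Quot scheme. Otherwise, being determinantal, it has codimension at most $m+2-e$ at each of its points. Thus every component has dimension at least the \textsl{expected dimension}
\begin{equation} \label{expected} \min \{ re , \ (r+1)e - m - 2 \} . \end{equation}

\subsection{Secant loci on Hilbert schemes}

Let $\pi \colon \PP E \to C$ be the projection and $\cL_M := \cO_{\PP E}(1) \otimes \pi^* M$, so that $\pi_* \cL_M = G$. A subscheme $Z \subset \PP E$ of length $e$ is \textsl{$\pi$-nondefective} if $G \to \pi_*(\cL_M|_Z)$ is surjective. This holds, for example, if $Z$ consists of $e$ points in distinct fibres. The locus $\Heo(V)_\nd$ consists of the smoothable, $\pi$-nondefective $Z$ for which $V \to H^0(\cL_M|_Z)$ is not surjective; that is, whose span in $\PP V^*$ has dimension less than $e-1$. For such a $Z$, the kernel of $G \to \pi_*(\cL_M|_Z)$ is a point of $\Qeo(V)$. Hence
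\begin{equation} \label{HQ} \Qeo(V) = \emptyset \quad \hbox{implies} \quad \Heo(V)_\nd = \emptyset . \end{equation}

\section{Versal families and Brill--Noether loci} \label{BN}

In this section we prove the two lemmas on which the main theorem rests. No stability is assumed.

\begin{definition} \label{versal} A vector bundle $\cG$ over $B \times C$ is a \textsl{versal family} if $B$ is smooth and the Kodaira--Spencer map $\kappa \colon T_b B \to H^1(\End \cG_b)$ is surjective for all $b \in B$. A property holds for a \textsl{general} bundle of rank $r$ and degree $d$ if it holds on a dense open subset of the base of every versal family of such bundles. \end{definition}

Every bundle belongs to a versal family, and the moduli space $U_C(r,d)$ of stable bundles is constructed as a quotient of the base of one; see \cite{LeP}. So a property of general bundles holds in particular on a dense open subset of $U_C(r,d)$.

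\begin{lemma} \label{codim} Let $\cG \to B \times C$ be a versal family of bundles of Euler characteristic $\chi$. Then every component of $\{ b \in B : h^1(\cG_b) \ne 0 \}$ has codimension at least $\chi + 1$. \end{lemma}

\begin{proof} Let $Y$ be a component, with its reduced structure. Choose a smooth point $b$ of $Y$ near which $h^0$ is constant on $Y$, and set $F := \cG_b$. By Grauert's theorem, each $\sigma \in H^0(F)$ extends over a neighbourhood of $b$ in $Y$. Thus for $v \in T_b Y$, the obstruction $\kappa(v) \cup \sigma \in H^1(F)$ to extending $\sigma$ along $v$ is zero.

As $h^1(F) \ne 0$, Serre duality gives a nonzero map $\varphi \colon F \to \Kc$. The restricted Petri map
\[ H^0(F) \ \to \ H^0(\Kc \otimes \End F) \ = \ H^1(\End F)^* , \qquad \sigma \ \mapsto \ \sigma \otimes \varphi \]
is injective, as one sees at the generic point of $C$. Its image annihilates $\kappa(T_b Y)$, because
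\[ \langle \kappa(v) , \sigma \otimes \varphi \rangle \ = \ \langle \kappa(v) \cup \sigma , \varphi \rangle \ = \ 0 . \]
Since $\kappa$ is surjective, $T_b Y$ has codimension at least $h^0(F) = \chi + h^1(F) \ge \chi + 1$ in $T_b B$. \end{proof}

\begin{lemma} \label{hecke} Let $\cG \to B \times C$ be a versal family of rank $r$, and let $\cQ$ be the relative Quot scheme of subsheaves $G' \subset \cG_b$ of colength $e$. Then $\cQ \to B$ is smooth of relative dimension $re$, and the universal subsheaf $\cG' \to \cQ \times C$ is a versal family. \end{lemma}

\begin{proof} The first statement follows from (\ref{unobstructed}). For the second, let $G' \subset G = \cG_b$ be a point of $\cQ$. Cover $C$ by two affine open sets $U_0$ and $U_1$, with $U_1$ disjoint from the support of $G/G'$. Any class in $H^1(\End G')$ is represented by a section $a$ of $\End G'$ over $U_0 \cap U_1$. The corresponding deformation $G'_\varepsilon$ over $\C[\varepsilon]$, where $\varepsilon^2 = 0$, is obtained by gluing the trivial deformations over $U_0$ and $U_1$ by $1 + \varepsilon a$.

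Now $G' = G$ over $U_0 \cap U_1$, so the same gluing defines a deformation $G_\varepsilon$ of $G$. It contains $G'_\varepsilon$, with flat quotient $(G/G') \otimes \C[\varepsilon]$. By versality, $G_\varepsilon$ is induced by a tangent vector $\Spec \C[\varepsilon] \to B$ at $b$. The inclusion $G'_\varepsilon \subset G_\varepsilon$ lifts this to a tangent vector to $\cQ$, along which $\cG'$ pulls back to $G'_\varepsilon$. \end{proof}

\section{The Segre invariant and nonemptiness} \label{segre}

Before turning to general bundles, we treat the criterion \cite[Theorem 7.4]{Hit23}, which applies to any $E$ of rank $r \ge 2$. Recall that $s_1(E)$ is the minimum of $d - r \deg L$ over all line subbundles $L \subset E$.

\begin{theorem} \label{criterion} For $e \ge 1$, the following are equivalent.
\begin{enumerate}
\item[(1)] $s_1(E) > d + r(2g-2+e)$.
\item[(2)] $(\Heo)_\nd$ is empty for all $M \in \Pic^0(C)$.
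\item[(3)] $\Qeo$ is empty for all $M \in \Pic^0(C)$; that is, $h^0(G') = h^0(G) - e$ for all $G' \subset G = E^* \otimes M$ of colength $e$.
\end{enumerate} \end{theorem}

\begin{proof} Condition (1) says that every line subbundle of $E$ has degree less than $-(2g-2+e)$. As a line bundle has invertible subsheaves of every lower degree, this is equivalent to
\begin{equation} \label{nomaps} \Hom(E^*, N) \ = \ 0 \quad \hbox{for all } N \in \Pic^{2g-2+e}(C) . \end{equation}

Assume (1). Any $G' \subset G$ of colength $e$ contains $G(-D)$ for some $D \in C_e$. By (\ref{nomaps}), we have $H^1(G(-D))^* = \Hom(E^*, \Kc M^{-1}(D)) = 0$. So both maps
\[ H^0(G) \ \to \ H^0(G|_D) \ \to \ H^0(G/G') \]
are surjective, which gives (3). By (\ref{HQ}), condition (3) implies (2).

Lastly, suppose that (1) fails, and let $\varphi \colon E^* \to N$ be a nonzero map with $\deg N = 2g-2+e$. As in \cite{Hit23}, choose a reduced divisor $D = x_1 + \cdots + x_e$ avoiding the zeros of $\varphi$, and set $M := \Kc N^{-1}(D)$. Then $\varphi$ becomes a map $G \to \Kc(D)$. Its values at the $x_i$ define a set $Z \subset \PP E$ of $e$ points in distinct fibres, and restriction to $Z$ is identified with
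\[ H^0(G) \ \to \ \C^e , \qquad \sigma \ \mapsto \ \left( \Res_{x_i} \, \varphi(\sigma) \right)_{1 \le i \le e} . \]
The residues sum to zero, so this map is not surjective and (2) fails. \end{proof}

\section{Secant loci of general scrolls}

We now prove the main theorem, and then count the points of $\Qeo(V)$ when it has and attains expected dimension zero. The curve $C$ remains arbitrary.

\subsection{Expected dimension} \label{expdim}

Fix $r$ and $d$ with $n := -d - r(g-1) - 1 \ge 0$. The following is \cite[Theorem 8.1]{Hit23} when $m = n$, and \cite[Theorem 8.2]{Hit23} when $m < n$.

\begin{theorem} \label{main} Let $E$ be a general bundle of rank $r$ and degree $d$. For all $M$ in a nonempty open subset of $\Pic^0(C)$, for $0 \le m \le n$ and for a general subspace $V \subseteq H^0(E^* \otimes M)$ of dimension $m+1$, the following hold for every $e \ge 1$.
\begin{enumerate}
\item[(a)] $h^0(E^* \otimes M) = n+1$.
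\item[(b)] If $(r+1)e - m - 2 < 0$, then $\Qeo(V)$ and $\Heo(V)_\nd$ are empty.
\item[(c)] If $(r+1)e - m - 2 \ge 0$, then $\Qeo(V)$ is empty, or all its components have the expected dimension (\ref{expected}).
\end{enumerate} \end{theorem}

\begin{proof} Let $\cE \to B_0 \times C$ be a versal family of rank $r$ and degree $d$, where we may assume $B_0$ irreducible. Set $B := B_0 \times \Pic^0(C)$. The bundles $G = \cE_b^* \otimes M$ form a family over $B$, which is versal because dualising and twisting induce bijections on first-order deformations. A dense open subset of $B$ has dense open image in $B_0$ and open fibres in $\Pic^0(C)$, so it suffices to prove the statements over a dense open subset of $B$.

As $\chi(G) = n+1$, Lemma \ref{codim} shows that $h^1(G) = 0$ at a general point of $B$. This gives (a). In view of (\ref{expected}) and (\ref{HQ}), parts (b) and (c) will follow from
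\begin{equation} \label{bound} \dim \Qeo(V) \ \le \ (r+1)e - m - 2 \quad \hbox{for } 1 \le e \le m+1 . \end{equation}
Only finitely many pairs $(m,e)$ occur here, so we may treat them one at a time.

Suppose firstly that $V = H^0(G)$, so $m = n$. Let $\cQ \to B$ be as in Lemma \ref{hecke}, and let $Y \subseteq \cQ$ be the locus where $h^1(G') \ne 0$. By the exact sequence
\[ H^0(G) \ \to \ H^0(G/G') \ \to \ H^1(G') , \]
each secant locus $\Qeo$ is contained in the corresponding fibre of $Y \to B$. The bundles $G'$ form a versal family by Lemma \ref{hecke}, and $\chi(G') = n+1-e$. So Lemma \ref{codim} gives
\[ \dim Y \ \le \ \dim B + re - (n+2-e) . \]
Hence a general fibre of $Y \to B$ has dimension at most $(r+1)e - n - 2$, as required.

Now fix a $G$ for which (a) and this last bound hold, and let $m < n$. Since $\Qeo$ already satisfies the bound in (\ref{bound}), we need only consider $\Omega := \Quot^e(G) \setminus \Qeo$. At each point of $\Omega$, the map $H^0(G) \to H^0(G/G') \cong \C^e$ is surjective. The $e \times (m+1)$ matrices of rank less than $e$ have codimension $m+2-e$, and therefore so does
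\[ \left\{ (G', \sigma_0, \ldots, \sigma_m) \in \Omega \times H^0(G)^{m+1} : \hbox{the $\sigma_i$ do not span } H^0(G/G') \right\} . \]
The fibre of this set over a general $(\sigma_0, \ldots, \sigma_m)$ thus has dimension at most $re - (m+2-e)$. This fibre is $\Omega \cap \Qeo(V)$, where $V$ is the span of the $\sigma_i$. This proves (\ref{bound}). \end{proof}

\begin{remark} The argument works equally well with $B = B_0 \times \{ M \}$. So one may also fix any $M \in \Pic^0(C)$ first, and then take $E$ general. \end{remark}

\subsection{Enumeration} \label{enum}

Here $E$ and $M$ are arbitrary. For a vector bundle $A$ over a smooth projective variety $X$, we write $s(A) := c(A)^{-1}$. By \cite[{\S} 3.1--3.2]{Ful}, the number $\int_X s(A)$ is the top self-intersection of $\cO_{\PP A}(1)$.

Let $\cD \subset C_e \times C$ be the universal divisor, and let $\Ge$ be the rank $re$ bundle over $C_e$ with fibres $H^0(G|_D)$.

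\begin{lemma} \label{birational} For $e \ge 1$, we have $\int_{\Quot^e(G)} s \left( (\Me)^* \right) = \int_{C_e} s \left( (\Ge)^* \right)$. \end{lemma}

\begin{proof} The determinant of the universal inclusion $G' \subset G$ vanishes on a relative divisor of degree $e$, which defines a morphism $\rho \colon \Quot^e(G) \to C_e$. By Cramer's rule, this determinant annihilates the universal quotient. So there is a surjection $\rho^* \Ge \to \Me$. Its transpose gives a morphism
\[ \beta \colon \PP \left( (\Me)^* \right) \ \to \ \PP \left( (\Ge)^* \right) \quad \hbox{with} \quad \beta^* \cO(1) \ = \ \cO(1) . \]
Both spaces are smooth and projective of dimension $re + e - 1$, so it suffices to show that a general fibre of $\beta$ is one point.

A general point of the target is given by a reduced divisor $D = x_1 + \cdots + x_e$ and a functional $\lambda = (\lambda_1, \ldots, \lambda_e)$ on $\bigoplus G|_{x_i}$, with all $\lambda_i$ nonzero. A point of $\rho^{-1}(D)$ is a choice of a hyperplane $\Pi_i \subset G|_{x_i}$ for each $i$. The functional $\lambda$ factors through $\bigoplus G|_{x_i} / \Pi_i$ for exactly one choice, namely $\Pi_i = \Ker \lambda_i$. \end{proof}

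\begin{remark} For trivial $E$, this equality is the symmetry \cite[Corollary 10]{OP}, obtained there by comparing the values of the two sides. The generating series of the right-hand side was found by Marian, Oprea and Pandharipande \cite{MOP}; we recompute it below by the method of \cite[Chap.\ VIII]{ACGH}. A related statement, which we do not need, is Krug's isomorphism $R\rho_* \Me \cong \Ge$ \cite[Theorem 1.1]{Kru}. \end{remark}

The following is \cite[Theorem 8.6]{Hit23}.

\begin{theorem} \label{counting} Under the substitution $q = (-1)^r t(1+t)^r$, we have
\begin{equation} \label{series} \sum_{e \ge 0} q^e \int_{\Quot^e(E^*)} s(\Me) \ = \ (1+t)^{\deg (E^* \otimes M)} \left( \frac{(1+t)^{r+1}}{1 + (r+1)t} \right)^{1-g} . \end{equation} \end{theorem}

\begin{proof} Let $N_e$ be the number in Lemma \ref{birational}, with $N_0 := 1$. Set $z := t(1+t)^r$ and $\chi := \chi(G)$. Dualising multiplies $s_{re}$ by $(-1)^{re}$, so the left-hand side of (\ref{series}) is $\sum N_e z^e$.

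Let $\eta$ be the class of a point of $C$. On $C_e$, let $x$ be the class of the divisors containing a fixed point, and $\theta$ the pullback of the theta class. We use the classical formulas \cite[{\S} VIII.2--3]{ACGH}
\[ [\cD] = e\eta + \gamma + x , \qquad \eta^2 = \eta\gamma = 0 , \qquad \gamma^2 = -2\eta\theta , \qquad \int_{C_e} \frac{x^{e-k} \theta^k}{k!} = \binom{g}{k} , \]
where $\gamma \in H^1(C_e) \otimes H^1(C)$ and $0 \le k \le e$. They give
\[ \exp(-[\cD]) \ = \ (1 - e\eta - \gamma - \eta\theta) \exp(-x) . \]
By Grothendieck--Riemann--Roch for the projection $p \colon C_e \times C \to C_e$,
\[ \mathrm{ch}(\Ge) \ = \ p_* \big( (r + \chi\eta)(1 - \exp(-[\cD])) \big) \ = \ \chi - (\chi - re - r\theta) \exp(-x) . \]
Hence $-\mathrm{ch}((\Ge)^*) = -\chi + (\chi - re + r\theta) \exp(x)$. Using the identity $\log c = \sum_{k \ge 1} (-1)^{k-1} (k-1)! \, \mathrm{ch}_k$, we obtain
\[ s \left( (\Ge)^* \right) \ = \ (1+x)^{\chi - re} \exp \left( \frac{r\theta}{1+x} \right) . \]
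Therefore $N_e$ is the coefficient of $t^e$ in
\[ \sum_k \binom{g}{k} r^k (1+t)^{\chi - re - k} \ = \ (1+t)^{\chi - re - g} \, (1 + (r+1)t)^g , \]
and this is also true for $e = 0$. As $\frac{dz}{z} = \frac{1 + (r+1)t}{1+t} \cdot \frac{dt}{t}$, it follows that
\begin{align*} N_e \ &= \ \Res_{t=0} \ \frac{(1+t)^{\chi - g} (1 + (r+1)t)^g}{z^e} \, \frac{dt}{t} \\
 &= \ \Res_{z=0} \ \frac{(1+t)^{\chi + 1 - g} (1 + (r+1)t)^{g-1}}{z^e} \, \frac{dz}{z} . \end{align*}
Thus $\sum N_e z^e = (1+t)^{\chi + 1 - g} (1 + (r+1)t)^{g-1}$. Since $\chi + 1 - g = \deg G + (r+1)(1-g)$, this is (\ref{series}). \end{proof}

\begin{corollary} Suppose that $\dim V = (r+1)e - 1$ and that $\Qeo(V)$ is finite. Then the length of $\Qeo(V)$ is $N_e$, which is $(-1)^{re}$ times the coefficient of $q^e$ in (\ref{series}). \end{corollary}

\begin{proof} The locus where $(\Me)^* \to \cO \otimes V^*$ is not injective has the expected codimension $re$. By the Porteous formula \cite[Theorem 14.4]{Ful}, its class is $s_{re}((\Me)^*)$. \end{proof}

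\begin{remark} The sign $(-1)^{re}$ does not appear in \cite[Corollary 8.8]{Hit23}, but it is needed. For $r = e = 1$, the locus is the divisor of a section of $G$, whereas the coefficient of $q$ in (\ref{series}) is $-\deg G$. \end{remark}

\end{document}
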